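\documentclass[10pt]{report}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The Isoperimetric Borderline for\\ Stochastic Completeness of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which isoperimetric inequalities force an infinite, locally finite, connected graph to be stochastically incomplete. No symmetry and no bound on the valence is assumed. Suppose that each connected set of $n$ vertices containing a fixed vertex has at least $f(n)$ boundary edges, where $f$ is nondecreasing. If $\sum n f(n)^{-3/2}<\infty$, then the heat kernel of the combinatorial Laplacian loses mass. Antitrees show that this test is exact, so the critical exponent is $4/3$, and not $1$ as on manifolds. We also prove a Cheeger inequality in which the valence does not appear. It shows that the same exponent is the exact borderline for a positive bottom of the spectrum and for empty essential spectrum. For vertex boundaries we find a second exact test, attained by trees. For graphs of large girth we express the critical exponent through the Tur\'an exponent.
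\end{abstract}

\tableofcontents

\chapter{Introduction}

\section{Introduction and Statement of Results}

Our goal is to locate the borderline for stochastic completeness, and for the spectral properties that accompany it, using only two numbers: the size $|W|$ of a finite set of vertices and the number $|\partial W|$ of edges leaving it. We work with the combinatorial Laplacian $\Delta$ on graphs whose valence may be unbounded. Such a graph is stochastically complete when its heat kernel has total mass one at all times.

Graphs of bounded valence are complete by a theorem of Dodziuk and Mathai \cite{DM}. Wojciechowski \cite{W08} found the first borderline: a spherically symmetric tree with branching numbers $b_r$ is complete exactly when $\sum 1/b_r=\infty$. Conditions which guarantee completeness are by now well understood. Cubic volume growth suffices \cite{GHM}, and antitrees show that the exponent three cannot be raised \cite{W11}. With an intrinsic metric, Grigor'yan's volume test for manifolds \cite{Gri} carries over to graphs \cite{Fo,HKS,GHHS}. See \cite{W20} for a survey.

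Much less is known on the other side. To our knowledge, the geometric conditions which force incompleteness rest on a vertex by vertex comparison of the graph, or of a subgraph, with a symmetric model \cite{W08,W11,Hu,KLW}. The relation between incompleteness, Cheeger's constant and the bottom of the spectrum $\lambda_0$ was raised in \cite[Section 4.1.1]{W08}. On a manifold, a linear isoperimetric inequality gives $\lambda_0>0$, and symmetrization \cite{Ta} shows that a profile $f$ with $\int^\infty v f(v)^{-2}dv<\infty$ gives incompleteness. Both statements fail for $\Delta$. The Cheeger inequality of Dodziuk \cite{Do} involves the maximal valence. Its substitutes measure volume by valences \cite{DK,W08,Ke}, weight the boundary with an intrinsic metric \cite{BKW}, or assume that the graph is sparse \cite{BGK}.

We show that a purely combinatorial borderline exists and lies at $|\partial W|=|W|^{4/3}$. Let $h$ be positive and nondecreasing, and consider all graphs for which
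\begin{equation}\label{Ih}
|\partial W|\ \geq\ |W|\,h(|W|)\qquad\textrm{for every finite, nonempty }W.
\end{equation}
Our main result consists of the following three statements.
\begin{enumerate}
\item[a)] All these graphs are stochastically incomplete if and only if
\[ \sum_{n=1}^\infty \frac{1}{n^{1/2}h(n)^{3/2}}<\infty .\]
\item[b)] All of them have $\lambda_0>0$ if and only if $\liminf h(n)/n^{1/3}>0$.
\item[c)] All of them have empty essential spectrum if and only if $h(n)/n^{1/3}\to\infty$.
\end{enumerate}
For example, the profile $n^{4/3}(\log n)^p$ forces incompleteness exactly when $p>2/3$. These are exact statements about profiles. They are not necessary conditions for an individual graph.

We prove a) first, in Theorems \ref{edge} and \ref{anti}. Here the inequality is needed only for connected sets containing one fixed vertex. We then treat the vertex boundary. If it has at least $|W|h(|W|)$ elements, the exact test becomes $\sum 1/(n\,h(n)\log(2+h(n)))<\infty$, and the extremal graphs are the trees of \cite{W08}. For planar graphs this gives a test which depends only on the list of valences. Both tests survive the random deletion of any fixed proportion of the edges.

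Next we turn to the spectrum. We prove that every graph satisfies
\[ \lambda_0\ \geq\ \frac{1}{768}\min\{I,I^{3/2}\},\qquad I=\inf_W\frac{|\partial W|}{|W|^{4/3}}, \]
and we obtain b) and c) in Theorems \ref{cheeger}, \ref{ess} and \ref{essanti}. We also describe what happens on either side of the borderline when $|\partial W|\geq c|W|^\beta$. For $\beta<4/3$ the heat kernel is at most $Ct^{-2/(4-3\beta)}$. For $\beta>4/3$ the $j$th eigenvalue is at least $c j^{\beta-1}$. Both exponents are optimal for $\beta\geq1$.

The last chapter passes from general graphs towards trees. Among graphs with no cycle of length at most $2k$, the critical exponent is $2(1+\alpha_k)/(2+\alpha_k)$, where $1+\alpha_k$ is the Tur\'an exponent of this class. It equals $4/3$, $6/5$, $8/7$ and $12/11$ for $k=1,2,3$ and $5$.

The proofs order the vertices by the values of a function and count the edges which cross two of the resulting cuts at once. Several ingredients have precedents. Thomassen \cite{Th} gave an isoperimetric test for transience, and level sets of potentials were used for this purpose in \cite{BK,LMS}. Bounds for bounded Laplacians which see how the boundary edges are spread over vertices appear in \cite{MP,KLM,KLL}. The count behind the exponent $3/2$ is a relative of the fact that an acyclic flow of value $f$ in a simple graph on $n$ vertices uses $O(n\sqrt f)$ edges \cite{KaL}. We also borrow dyadic truncation from Maz'ya \cite{Ma}, Nash's approach to heat kernel bounds \cite{Na}, and Pete's counting argument for percolation \cite{CP}.

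\section{Notation and Fundamentals}

We collect here the notation and three elementary lemmas. Unless stated otherwise, $G=(V,E)$ is infinite, connected and locally finite, with no loops or multiple edges. The valence of $x$ is $m(x)$. For a finite set $W\subset V$, let $\partial W$ be the set of edges with exactly one end in $W$. Let $N(W)$ be the set of vertices outside $W$ with a neighbor in $W$, and let $e(W)$ be the number of edges with both ends in $W$. If $W\neq\emptyset$, then $\partial W$ and $N(W)$ are nonempty. The letters $c$ and $C$ denote positive constants which may change from line to line.

The Laplacian and its quadratic form are
\[ \Delta\varphi(x)=\sum_{y\sim x}\big(\varphi(x)-\varphi(y)\big),\qquad Q(\varphi)=\sum_{\{x,y\}\in E}\big(\varphi(x)-\varphi(y)\big)^2 .\]
For finitely supported functions, $Q(\varphi,\psi)=\langle\Delta\varphi,\psi\rangle$ in $\ell^2(V)$. For a finite set $D$, let $\Delta_D$ be the Laplacian with zero boundary values outside $D$. It is positive definite. We write $p^D_t(x,y)$ for the kernel of $e^{-t\Delta_D}$. We use the following facts from \cite[Sections 1.3, 2.1 and 3.1]{W08}.
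\begin{itemize}
\item $\Delta$ is essentially self-adjoint on the finitely supported functions.
\item $p_t^D$ is symmetric and nonnegative, $\sum_y p_t^D(x,y)\leq1$, and $p^D_t$ increases to the heat kernel $p_t$ as $D$ increases to $V$.
\item $G$ is stochastically incomplete, that is, $\sum_y p_t(x,y)<1$ for some $x$ and $t$, if and only if $\Delta u=-u$ has a bounded, positive solution.
\end{itemize}

For $j\geq0$, let $\lambda_j$ be the infimum, over $(j+1)$-dimensional spaces of finitely supported functions, of the maximum of $Q(\varphi)/\|\varphi\|^2$. By the min-max principle, $\lambda_0$ is the bottom of the spectrum. The $\lambda_j$ increase to the bottom of the essential spectrum. If that is empty, they are the eigenvalues and tend to infinity. In particular, the essential spectrum meets $[0,\lambda]$ if there are infinitely many nonzero functions with $Q(\varphi)\leq\lambda\|\varphi\|^2$ whose supports are finite, disjoint and not adjacent.

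The next definition lets us treat general graphs and graphs of large girth together.

\begin{definition}
Let $0\leq\alpha\leq1$ and $A\geq1$. We say that $G$ satisfies $(D_\alpha)$ if $e(U)\leq A|U|^{1+\alpha}$ for every finite set $U$. We then write
\[ \gamma=\frac{2+\alpha}{1+\alpha}. \]
\end{definition}

Every graph satisfies $(D_1)$ with $A=1$, and then $\gamma=3/2$. Trees and planar graphs satisfy $(D_0)$.

Given a nonnegative, finitely supported $\varphi$, list all vertices so that $\varphi(x_1)\geq\varphi(x_2)\geq\cdots$ and put
\[ W_s=\{x_1,\dots,x_s\},\qquad \delta_s=\varphi(x_s)-\varphi(x_{s+1})\geq0 .\]
For $s\leq n$, let $\kappa(s,n)=\kappa(n,s)$ be the number of edges joining $W_s$ to $V\setminus W_n$. Thus $\kappa(s,s)=|\partial W_s|$.

\begin{lemma}\label{layers}
With this notation,
\[ \sum_x\varphi(x)=\sum_s s\,\delta_s,\qquad \sum_{x\in W_n}\Delta\varphi(x)=\sum_s\kappa(n,s)\delta_s,\qquad Q(\varphi)=\sum_{s,n}\kappa(s,n)\delta_s\delta_n .\]
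\end{lemma}

\begin{proof}
We have $\varphi=\sum_s\delta_s1_{W_s}$ and $Q(1_{W_s},1_{W_n})=\kappa(s,n)$.
\end{proof}

Fix a vertex $o$. For a finite set $D\ni o$, let $g_D=\int_0^\infty p_t^D(o,\cdot)\,dt$ be the Green function. By monotone convergence, the \emph{mean lifetime} satisfies
\[ T(o):=\int_0^\infty\sum_y p_t(o,y)\,dt=\sup_D\sum_y g_D(y). \]
If $T(o)$ is finite, then $G$ is stochastically incomplete.

\begin{lemma}\label{green}
Let $\varphi=g_D$. Then $\sum_s\kappa(n,s)\delta_s\leq1$ for every $n$. If $\delta_s>0$, then $W_s$ is connected and contains $o$.
\end{lemma}

\begin{proof}
We have $\Delta g_D(o)=1$ and $\Delta g_D\leq0$ at all other vertices. With Lemma \ref{layers}, this gives the first claim. If $\delta_s>0$, then $g_D$ drops strictly along each edge leaving $W_s$. Hence the sum of $\Delta g_D$ over any component of $W_s$ is positive, and so every component contains $o$.
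\end{proof}

To verify \eqref{Ih} in examples we use flows. A \emph{flow} is an antisymmetric function $\theta$ on oriented edges, and $\dv\theta(x)=\sum_{y\sim x}\theta(x,y)$.

\begin{lemma}\label{flow}
Let $h$ be positive and nondecreasing. Let $S_0,S_1,\dots$ be a partition of $V$ into finite sets, and put $v_r=|S_0|+\dots+|S_r|$. If $w\geq2h(2v_r)$ on $S_r$ for all $r$, then
\[ \sum_{x\in W}w(x)\geq|W|\,h(|W|) \]
for all finite, nonempty $W$. If, moreover, $w=\dv\theta$ for a flow with $|\theta|\leq1$, then \eqref{Ih} holds.
\end{lemma}

\begin{proof}
At least half of the vertices of $W$ lie in sets $S_r$ with $2v_r\geq|W|$. This proves the first claim. For the second, $\sum_W\dv\theta$ is the total flow through $\partial W$, which is at most $|\partial W|$.
\end{proof}

\chapter{Stochastic Incompleteness}

\section{Edge Boundaries}

In this section we prove the sufficient condition in a).

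\begin{theorem}\label{edge}
Let $f$ be positive and nondecreasing. Suppose that $|\partial W|\geq f(|W|)$ for all finite, connected sets $W$ containing $o$. If
\[ \sum_{n=1}^\infty\frac{n}{f(n)^{3/2}}<\infty, \]
then $T(o)<\infty$, and $G$ is stochastically incomplete. If $G$ satisfies $(D_\alpha)$ with $\alpha>0$, then $3/2$ may be replaced by $\gamma$.
\end{theorem}

The idea is that $F$ edges cannot be packed among fewer than about $\sqrt F$ vertices. So most edges of a cut also cross many nearby cuts, although we cannot say on which side.

\begin{lemma}\label{rows}
Let $G$ satisfy $(D_\alpha)$, and let $0<F\leq\min\{|\partial W_s|,As^{1+\alpha}\}$. Then
\[ \sum_{s/2\leq n\leq3s/2}\kappa(s,n)\ \geq\ \frac{F^\gamma}{16A}. \]
\end{lemma}

\begin{proof}
Define $\ell$ by $A(2\ell)^{1+\alpha}=F/2$. Then $\ell\leq s/2$ and $\ell\geq F^{\gamma-1}/(4A)$. Let $j$ be an integer with $0\leq j\leq\ell$. An edge of $\partial W_s$ is counted by $\kappa(s-j,s)$ or by $\kappa(s,s+j)$, unless both its ends lie in $W_{s+j}\setminus W_{s-j}$. This set has $2j$ vertices, so it spans at most $F/2$ edges. Therefore
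\[ \kappa(s-j,s)+\kappa(s,s+j)\geq F/2 .\]
There are at least $\ell$ values of $j$. When we add these inequalities, each $\kappa(s,n)$ occurs at most twice. Hence the sum in the lemma is at least $F\ell/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
It suffices to prove the last statement, since $(D_1)$ always holds. Replace $f(n)$ by $\min\{f(n),An^{1+\alpha}\}$. This function is nondecreasing, and the series still converges because $(1+\alpha)\gamma=2+\alpha>2$. Put
\[ y_n=\frac{32A\,n}{f(\lceil2n/3\rceil)^\gamma}, \]
so that $\sum y_n<\infty$. If $s/2\leq n\leq3s/2$, then $y_n\geq16As/f(s)^\gamma$.

Let $\varphi=g_D$ and suppose that $\delta_s>0$. By Lemma \ref{green}, $|\partial W_s|\geq f(s)$. Lemma \ref{rows} then gives $\sum_n\kappa(s,n)y_n\geq s$. Using the symmetry of $\kappa$ and Lemma \ref{green} again,
\[ \sum_xg_D(x)=\sum_ss\,\delta_s\leq\sum_ny_n\sum_s\kappa(n,s)\delta_s\leq\sum_ny_n .\]
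The right side does not depend on $D$.
\end{proof}

\begin{remark}
If the factor $n$ is dropped from $y_n$, the same argument bounds $\max g_D=\sum_s\delta_s$. Thus $\sum f(n)^{-3/2}<\infty$ implies that the graph is transient, whatever its valences.
\end{remark}

\section{Antitrees}

We now show that Theorem \ref{edge} cannot be improved. An \emph{antitree} has finite spheres $S_0,S_1,\dots$ of sizes $a_0=1,a_1,a_2,\dots$. Every vertex of $S_r$ is joined to every vertex of $S_{r+1}$, and there are no other edges. Let $v_r=a_0+\dots+a_r$. By \cite{W11,KLW}, the antitree is stochastically complete if and only if
\begin{equation}\label{antitest}
\sum_{r=0}^\infty\frac{v_r}{a_ra_{r+1}}=\infty .
\end{equation}

\begin{theorem}\label{anti}
Let $h$ be positive and nondecreasing, with $\sum n^{-1/2}h(n)^{-3/2}=\infty$. Then some stochastically complete antitree satisfies \eqref{Ih}.
\end{theorem}

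We build an antitree $G_h$ for every positive, nondecreasing $h$, because it will be needed again in the next chapter. Replace $h$ by $\max\{h,1\}$. This affects neither the divergence of the series nor $\liminf h(n)/n^{1/3}$. Put $f(n)=nh(n)$ and define
\begin{equation}\label{recursion}
a_{r+1}=\left\lceil\max\left\{\frac{f(2v_r)}{a_r},\sqrt{f(2v_r)}\right\}\right\rceil .
\end{equation}
Let $F_r=\sum_{i\leq r}2a_ih(2v_i)$. Then $F_r\leq f(2v_r)\leq a_ra_{r+1}$. Send the flow $F_r/(a_ra_{r+1})$ along each edge from $S_r$ to $S_{r+1}$. Its divergence on $S_r$ is $2h(2v_r)$, so $G_h$ satisfies \eqref{Ih} by Lemma \ref{flow}.

Since $h$ may have large jumps, we single out the scales on which it behaves well. Let
\[ \tau_k=\frac{4^k}{f(2^k)^{3/2}}=\frac{2^{k/2}}{h(2^k)^{3/2}} .\]
Note that $\tau_{k+1}\leq\sqrt2\,\tau_k$ and $\tau_k\leq2^{k/2}$. We call $k$ \emph{regular} if $\tau_{k+1}\geq\tau_k/2$ and $\tau_k\geq2^{-k/10}$. For such $k$ we have $f(2^{k+1})\leq4f(2^k)$ and $h(2^k)\leq2^{2k/5}$.

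\begin{lemma}\label{tube}
For every large regular $k$ there is an interval $J_k$ of radii such that $\sum_{r\in J_k}a_r\geq2^{k-2}$ and, for all $r\in J_k$,
\[ 2^{k-1}<v_r\leq2^k,\qquad \sqrt{f(2^k)}\leq a_r\leq5\sqrt{f(2^k)},\qquad a_{r+1}\leq5\sqrt{f(2^k)} .\]
\end{lemma}

\begin{proof}
By \eqref{recursion}, $a_r\geq\sqrt{v_{r-1}}$ for $r\geq1$. Hence $v_r\leq2a_r^2$ for all $r$. Using \eqref{recursion} once more gives $a_{r+1}\leq4\sqrt{v_r}\,h(2v_r)$. So if $v_r\leq2^k$, then
\begin{equation}\label{step}
a_{r+1}\leq8\cdot2^{9k/10} .
\end{equation}
Let $R=\{r\mid2^{k-1}<v_r\leq2^k\}$, and let $J_k$ be $R$ without its two smallest elements. By \eqref{step}, $\sum_{J_k}a_r\geq2^{k-1}-24\cdot2^{9k/10}$. This is at least $2^{k-2}$ for large $k$.

If $r-1\in R$, then $a_r\geq\sqrt{f(2^k)}$. If both $r-2$ and $r-1$ are in $R$, then $a_{r-1}\geq\sqrt{f(2^k)}$ and $f(2v_{r-1})\leq4f(2^k)$. In that case \eqref{recursion} gives $a_r\leq5\sqrt{f(2^k)}$. For $r\in J_k$, this applies to both $r$ and $r+1$.
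\end{proof}

\begin{proof}[Proof of Theorem \ref{anti}]
Since $f$ is nondecreasing, the hypothesis gives $\sum\tau_k=\infty$. Let $K$ be the set of $k$ with $\tau_{k+1}\geq\tau_k/2$. We have $\tau_{k+1}\leq\tau_k/2$ off $K$ and $\tau_{k+1}\leq\sqrt2\,\tau_k$ on $K$. Summing, we get for every $M$
\[ \frac12\sum_{k\leq M}\tau_k\leq\tau_0+\sqrt2\sum_{k\in K}\tau_k .\]
Thus $\sum_K\tau_k=\infty$. The terms with $\tau_k<2^{-k/10}$ have a finite sum, so the sum of $\tau_k$ over regular $k$ diverges. For large regular $k$, Lemma \ref{tube} yields
\[ \sum_{r\in J_k}\frac{v_r}{a_ra_{r+1}}\geq\sum_{r\in J_k}\frac{2^{k-1}a_r}{125f(2^k)^{3/2}}\geq\frac{\tau_k}{1000} .\]
The intervals $J_k$ are disjoint, so \eqref{antitest} holds.
\end{proof}

\section{Vertex Boundaries and Model Trees}

If the boundary edges lead to distinct vertices, a much weaker inequality suffices. A \emph{model tree} is a rooted tree in which every vertex at distance $r$ from the root has $b_r\geq1$ children. It is stochastically complete if and only if $\sum1/b_r=\infty$ \cite[Theorem 3.2.1]{W08}.

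\begin{theorem}\label{vertex}
Let $h$ be positive and nondecreasing, and put
\[ \Sigma=\sum_{n=1}^\infty\frac{1}{n\,h(n)\log(2+h(n))} .\]
\begin{enumerate}
\item[\textup{1)}] If $\Sigma<\infty$ and $|N(W)|\geq|W|h(|W|)$ for all finite, connected $W$ containing $o$, then $T(o)<\infty$, and $G$ is stochastically incomplete.
\item[\textup{2)}] If $\Sigma=\infty$, then some stochastically complete model tree satisfies $|N(W)|\geq|W|h(|W|)$ for all finite, nonempty $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1)} The function $h$ is unbounded, so we can choose $n_0$ with $h(n_0)\geq8$. Given $n_k$, put $h_k=h(n_k)$. Let $n_{k+1}$ be the smallest integer $n>n_k$ for which $n\geq n_kh_k/4$ or $h(n)\geq2h_k$.

Let $\varphi=g_D$ and $n=n_{k+1}-1$, so that $n<n_kh_k/4$. Suppose that $n_k\leq s\leq n$ and $\delta_s>0$. Each vertex of $N(W_s)$ outside $W_n$ contributes to $\kappa(s,n)$. Therefore
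\[ \kappa(s,n)\geq sh_k-n\geq sh_k/2 .\]
Lemma \ref{green} now gives $\sum_{n_k\leq s<n_{k+1}}s\delta_s\leq2/h_k$. It also gives $\delta_s\leq1$ for all $s$, since $\kappa(s,s)\geq1$. Hence
\[ T(o)\leq n_0^2+\sum_k\frac{2}{h_k} .\]
The terms with $h_{k+1}\geq2h_k$ decrease geometrically. For every other $k$ we have $n_{k+1}\geq n_kh_k/4$. As $h<2h_k$ on $[n_k,n_{k+1})$, the part of $\Sigma$ over this interval is at least
\[ \frac{\log(h_k/4)}{2h_k\log(2+2h_k)}\geq\frac{c}{h_k} .\]
So $\sum1/h_k<\infty$.

\textbf{2)} Define $b_r=\lceil2h(2v_r)\rceil+1$ recursively, where $v_r$ is the size of the ball of radius $r$ about the root. Apply Lemma \ref{flow} with $w=b_r-1$ on the sphere of radius $r$. It shows that the vertices of $W$ have at least $|W|h(|W|)+|W|$ children. At most $|W|$ of these lie in $W$, which proves the inequality.

We have $v_{r+1}\leq(1+b_r)v_r$. Hence the part of $\Sigma$ over $[2v_r,2v_{r+1})$ is at most
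\[ \frac{1+\log(1+b_r)}{h(2v_r)\log(2+h(2v_r))}\leq\frac{C}{b_r}, \]
where $C$ depends only on $h(1)$. Therefore $\sum1/b_r=\infty$.
\end{proof}

For sparse graphs the hypothesis can be read off from the valences, regardless of where the vertices are located.

\begin{corollary}
Let $G$ satisfy $(D_0)$, for instance let $G$ be a tree or a planar graph. Suppose that its valences can be listed as $m_1\leq m_2\leq\cdots$. If
\[ \sum_{k=1}^\infty\frac{1}{k\,m_k\log(2+m_k)}<\infty, \]
then $G$ is stochastically incomplete. For every positive, nondecreasing sequence for which the series diverges, there is a stochastically complete model tree whose $k$th vertex, in order of distance from the root, has valence at least $m_k$.
\end{corollary}

\begin{proof}
For $|W|=n$,
\[ \frac n2\,m_{\lceil n/2\rceil}\leq\sum_{x\in W}m(x)\leq2e(W\cup N(W))\leq2A\big(n+|N(W)|\big). \]
Since $m_k\to\infty$ and $|N(W)|\geq1$, there is an $\epsilon>0$ with $|N(W)|\geq\epsilon\,n\,m_{\lceil n/2\rceil}$ for all $W$. Now apply Part 1) of Theorem \ref{vertex}. For the converse, take the tree built in Part 2) with $h(k)=m_k$.
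\end{proof}

\section{Percolation}

Stochastic completeness is a fragile property. On manifolds it is not even preserved by quasi-isometries \cite{Ly}. Our two tests are robust. If the edges are given conductances between two positive constants, then each $\kappa(s,n)$ changes by a bounded factor, and the proofs of incompleteness go through. We now show that one may also delete most of the edges at random.

\begin{theorem}
Let $G$ satisfy the hypotheses of Theorem \ref{edge} with exponent $3/2$, or those of Part 1) of Theorem \ref{vertex}. Keep each edge independently with probability $p>0$. Then the component of $o$ is infinite with positive probability. Almost surely, if it is infinite, then it is stochastically incomplete.
\end{theorem}

\begin{proof}
We follow the counting argument of Pete \cite{CP}. All sets $W$ in this proof are finite, connected and contain $o$. Let $q(W)$ be $|\partial W|$ in the first case and $|N(W)|$ in the second. In both cases $q(W)\geq|N(W)|$. Also $q(W)/|W|\to\infty$ as $|W|\to\infty$, by the convergence of the series and monotonicity.

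Fix an enumeration of $V$. Starting from $o$, repeatedly examine the first unexamined vertex adjacent to a vertex already known to be in $W$, and record whether it belongs to $W$. The record determines $W$. It contains $|W|-1$ positive and $|N(W)|$ negative answers. Hence the number of $W$ with $|W|=n$ and $q(W)=q$ is at most
\[ \binom{n+q}{n}\leq\big(e(1+q/n)\big)^n .\]
Once $n$ is large, every $q$ that occurs satisfies $q\geq n$, and this bound is at most $e^{pq/16}$.

Let $q'(W)$ be the size of the corresponding boundary in the random subgraph. It dominates a binomial variable with parameters $q(W)$ and $p$. So the event $q'(W)\leq p\,q(W)/2$ has probability at most $e^{-pq(W)/8}$. These probabilities have a finite sum over all $W$. Thus, almost surely, $q'(W)>p\,q(W)/2$ with finitely many exceptions.

Suppose that the component of $o$ is infinite. Then $q'(W)\geq1$ for all $W$ contained in it. The component therefore satisfies the original hypothesis with $f$ or $h$ multiplied by a positive constant, and it is stochastically incomplete.

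Finally, for $n_1$ large, the event that $q'(W)\geq1$ whenever $|W|\geq n_1$ has positive probability. This event is increasing. By Harris' inequality, it still has positive probability jointly with the event that a fixed path of $n_1$ vertices starting at $o$ is kept. When both occur, the component is infinite.
\end{proof}

\chapter{Spectral Analysis}

\section{Bottom of the Spectrum}

We now prove the Cheeger inequality. For a graph satisfying $(D_\alpha)$ and a finite, nonempty set $W$, put
\[ \mu(W)=\min\left\{\frac{|\partial W|}{|W|},\frac{|\partial W|^\gamma}{|W|^2}\right\}. \]

\begin{theorem}\label{cheeger}
Let $G$ satisfy $(D_\alpha)$ and let $\Omega\subset V$ be nonempty. Every finitely supported $\varphi$ which vanishes outside $\Omega$ satisfies
\[ Q(\varphi)\geq\frac{1}{768A}\inf_{W\subset\Omega}\mu(W)\,\|\varphi\|^2 .\]
In particular, on every graph, $\lambda_0\geq\min\{I,I^{3/2}\}/768$, where $I=\inf_W|\partial W|/|W|^{4/3}$.
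\end{theorem}

For later use we prove a stronger estimate, which permits some level sets to have small boundaries.

\begin{lemma}\label{main}
Let $G$ satisfy $(D_\alpha)$. Let $\varphi\geq0$ be finitely supported and let $\lambda>0$. For $k\geq0$, let $B_k$ be the sum of $\delta_s$ over those $s\in[2^k,2^{k+1})$ with $\mu(W_s)<\lambda$. Then
\[ \|\varphi\|^2\leq\frac{768A}{\lambda}\,Q(\varphi)+24\sum_k2^kB_k^2 .\]
\end{lemma}

\begin{proof}
Let $\Gamma_k$ be the set of $s\in[2^k,2^{k+1})$ with $\mu(W_s)\geq\lambda$. Put $H_k=\sum_{s\in\Gamma_k}\delta_s$ and $T_k=H_k+B_k$. Then $\varphi\leq\sum_kT_k1_{W_{2^{k+1}}}$, and so
\begin{equation}\label{hardy}
\|\varphi\|^2\leq2\sum_{j,k}2^{-|j-k|/2}\big(2^{j/2}T_j\big)\big(2^{k/2}T_k\big)\leq12\sum_k2^kT_k^2\leq24\sum_k2^k\big(H_k^2+B_k^2\big).
\end{equation}
It remains to estimate $H_k$ by the energy.

Fix $k$. For $s\in\Gamma_k$ we have
\[ |\partial W_s|\geq F:=\max\{\lambda2^k,(\lambda4^k)^{1/\gamma}\} .\]
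Let $\ell\geq1$ be the largest integer with $A(\ell-1)^{1+\alpha}\leq F/2$. Then $\ell\geq F^{\gamma-1}/(2A)$. Divide $[2^k,2^{k+1})$ into at most $1+2^k/\ell$ intervals $J$, each consisting of at most $\ell$ consecutive integers. Put
\[ H_J=\sum_{n\in J\cap\Gamma_k}\delta_n,\qquad\psi_J=\sum_{n\in J\cap\Gamma_k}\delta_n1_{W_n} .\]

Suppose that $J=[i,j]$ and $H_J>0$. Choose a median $s\in J\cap\Gamma_k$. This means that the terms of $H_J$ with $n\leq s$ add up to at least $H_J/2$, and so do those with $n\geq s$. Consider an edge $\{x_a,x_b\}$ of $\partial W_s$, with $a\leq s<b$. If $a\leq i$ or $b>j$, then $\psi_J$ drops by at least $H_J/2$ along it. Otherwise both ends are among $x_{i+1},\dots,x_j$. These are at most $\ell-1$ vertices, so at most $F/2$ edges are of this kind. Hence
\[ Q(\psi_J)\geq FH_J^2/8 .\]

Now add over the intervals $J$ belonging to $k$. The Cauchy--Schwarz inequality gives
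\[ \sum_JQ(\psi_J)\geq\frac{FH_k^2}{8(1+2^k/\ell)}\geq\frac{H_k^2}{16}\min\left\{F,\frac{F^\gamma}{2A\,2^k}\right\}\geq\frac{\lambda\,2^kH_k^2}{32A} .\]
All the intervals, for all $k$, are disjoint, and $\kappa\geq0$. By Lemma \ref{layers}, $Q(\varphi)$ is therefore at least the sum of all the $Q(\psi_J)$. Thus $\sum_k2^kH_k^2\leq32A\,Q(\varphi)/\lambda$. Inserting this in \eqref{hardy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cheeger}]
Passing to $|\varphi|$ does not increase $Q$, so let $\varphi\geq0$. Take $\lambda=\inf_{W\subset\Omega}\mu(W)$, which we may assume to be positive. If $\delta_s>0$, then $W_s\subset\Omega$. Hence all $B_k$ vanish, and Lemma \ref{main} gives the first claim. For $\alpha=A=1$ we have $\mu(W)\geq\min\{I,I^{3/2}\}$, which gives the second.
\end{proof}

\section{Essential Spectrum}

In this section we complete the proofs of b) and c).

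\begin{theorem}\label{ess}
If $|\partial W|/|W|^{4/3}\to\infty$ as $|W|\to\infty$, then the essential spectrum of $\Delta$ is empty. If $G$ satisfies $(D_\alpha)$, then $4/3$ may be replaced by $2/\gamma$.
\end{theorem}

\begin{proof}
Fix $\lambda>0$. We claim that there is a finite set $K$ such that $\mu(W)\geq\lambda$ whenever $W\cap K=\emptyset$.

If not, there are infinitely many disjoint sets $U_i$ with $\mu(U_i)<\lambda$. Since $2/\gamma\geq1$, they satisfy $|\partial U_i|\leq C|U_i|^{2/\gamma}$. By the hypothesis their sizes are bounded, and so $|\partial U_i|\leq C'|U_i|$. Finite unions of the $U_i$ satisfy this last inequality as well. They are arbitrarily large, which contradicts the hypothesis.

Every space of dimension $|K|+1$ contains a nonzero function which vanishes on $K$. Theorem \ref{cheeger} with $\Omega=V\setminus K$ therefore gives $\lambda_{|K|}\geq\lambda/(768A)$. Hence $\lambda_j\to\infty$.
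\end{proof}

The converse statements come from the antitrees $G_h$.

\begin{theorem}\label{essanti}
Let $h$ be positive and nondecreasing, and suppose that $\omega=\liminf h(n)/n^{1/3}$ is finite. Then the essential spectrum of $G_h$ meets $[0,C\omega^{3/2}]$, where $C$ is an absolute constant. In particular, $\lambda_0=0$ if $\omega=0$.
\end{theorem}

\begin{proof}
Let $k$ be large and regular, and write $J_k=\{r_0+1,\dots,r_0+L\}$. By Lemma \ref{tube},
\[ L\geq\frac{2^k}{20\sqrt{f(2^k)}}\geq\frac{2^{3k/10}}{20} .\]
Let $\varphi_k=\min\{i-1,L-i\}$ on $S_{r_0+i}$ for $1\leq i\leq L$, and let $\varphi_k=0$ elsewhere. Then $Q(\varphi_k)\leq25Lf(2^k)$ and $\|\varphi_k\|^2\geq cL^3\sqrt{f(2^k)}$. Thus
\begin{equation}\label{tent}
Q(\varphi_k)\leq\frac{C}{\tau_k}\,\|\varphi_k\|^2 .
\end{equation}
The supports of the $\varphi_k$ are disjoint and not adjacent.

Let $\omega'>\omega$. Since $h$ is nondecreasing, infinitely many $k$ satisfy $\tau_k\geq\tau$, where $\tau=(\omega')^{-3/2}/\sqrt2$. For such a $k$, let $j<k$ be the largest index with $\tau_{j+1}\geq\tau_j/2$, and let $j=-1$ if there is none. Then
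\[ 2^{(j+1)/2}\geq\tau_{j+1}\geq2^{k-j-1}\tau .\]
It follows that $j\to\infty$ as $k\to\infty$, and that $\tau_j\geq\tau/\sqrt2$ for large $k$. So infinitely many regular $j$ satisfy $\tau_j\geq\tau/\sqrt2$. By \eqref{tent}, the essential spectrum meets $[0,C(\omega')^{3/2}]$. It is closed, so we may let $\omega'\to\omega$.
\end{proof}

\section{Heat Kernel and Eigenvalue Bounds}

Lemma \ref{main} also gives quantitative information on both sides of the borderline.

\begin{theorem}\label{quant}
Suppose that $|\partial W|\geq c_0|W|^\beta$ for all finite, nonempty $W$.
\begin{enumerate}
\item[\textup{1)}] If $0\leq\beta<4/3$, then $p_t(x,y)\leq Ct^{-2/(4-3\beta)}$ for all $x,y$ and $t>0$.
\item[\textup{2)}] If $\beta>4/3$, then $\lambda_j\geq c\,(j+1)^{\beta-1}$ for all $j\geq0$.
\end{enumerate}
The constants depend only on $c_0$ and $\beta$. For $\beta\geq1$, neither exponent can be improved.
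\end{theorem}

Thus a positive Cheeger constant, which is the case $\beta=1$, guarantees the decay $t^{-2}$ and no more. Note also that the exponent in 2) tends to $1/3$, and not to $0$, as $\beta$ decreases to $4/3$. Yet at $\beta=4/3$ there may be essential spectrum.

In this section $\alpha=A=1$. Both parts use the following form of Nash's argument.

\begin{lemma}\label{nash}
Let $\Theta(t)=\sum_ic_ie^{-\eta_it}$ be a finite sum with $c_i\geq0$ and $\eta_i>0$. Let $\nu>0$ and $0<t_0\leq\infty$. Suppose that
\[ \Theta(2t)\leq-\frac{768}{\lambda}\,\Theta'(2t)+C_1\lambda^\nu \]
for all $t>0$ and all positive $\lambda\geq1/t_0$. Then $\Theta(t)\leq Ct^{-\nu}$ for $0<t\leq2t_0$, where $C$ depends only on $C_1$ and $\nu$.
\end{lemma}

\begin{proof}
Since $\eta e^{-\eta t}\leq1/t$, we have $-\Theta'(2t)\leq\Theta(t)/t$. For $t\leq t_0$, take $\lambda=768\cdot2^{\nu+1}/t$. This gives
\[ (2t)^\nu\Theta(2t)\leq\tfrac12t^\nu\Theta(t)+C .\]
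The supremum of $t^\nu\Theta(t)$ over $0<t\leq2t_0$ is finite, so it is at most $2C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Let $D$ be finite, let $x\in D$ and put $\varphi=p_t^D(x,\cdot)$. Then $\sum_y\varphi(y)\leq1$, so $\varphi(x_s)\leq1/s$. In particular, $B_k\leq2^{-k}$. With $\Theta_x(t)=p_t^D(x,x)$, the eigenfunction expansion gives
\[ \|\varphi\|^2=\Theta_x(2t),\qquad Q(\varphi)=-\Theta_x'(2t) .\]

\textbf{1)} Put $\sigma=2-3\beta/2$. Since $\beta-1\geq-\sigma$, we have $\mu(W)\geq c|W|^{-\sigma}$. Hence $B_k=0$ unless $2^{k+1}>(c/\lambda)^{1/\sigma}$, and so $\sum_k2^kB_k^2\leq C\lambda^{1/\sigma}$. Lemmas \ref{main} and \ref{nash}, with $t_0=\infty$, give $p_t^D(x,x)\leq Ct^{-1/\sigma}$. Now use $p_t^D(x,y)^2\leq p_t^D(x,x)p_t^D(y,y)$ and let $D$ increase to $V$.

\textbf{2)} Put $\nu=1/(\beta-1)$ and fix $\lambda\geq1$. Call $W$ \emph{$k$-bad} if $2^k\leq|W|<2^{k+1}$ and $\mu(W)<\lambda$. Such a set has $|\partial W|\leq\lambda\,2^{4(k+1)/3}$. Choose $k$-bad sets one after another, for as long as possible, so that each has at least half of its vertices outside the earlier ones. After $M$ steps their union has at least $M2^{k-1}$ vertices. The isoperimetric inequality for the union gives
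\[ c_0(M2^{k-1})^\beta\leq M\lambda\,2^{4(k+1)/3} .\]
The process therefore stops after $M_k\leq C\lambda^\nu2^{-k\nu(\beta-4/3)}$ steps. Let $Z_k$ be the final union. Then
\begin{equation}\label{cover}
\sum_k2^{-k}|Z_k|\leq2\sum_kM_k\leq C\lambda^\nu,
\end{equation}
and every $k$-bad set has at least half of its vertices in $Z_k$. The sets $Z_k$ do not depend on $x$ or $t$.

If $B_k>0$, let $s$ be the smallest index for which $W_s$ is $k$-bad. Then $B_k\leq\varphi(x_s)$, and so
\[ \sum_{y\in Z_k}\varphi(y)\geq\frac s2\,\varphi(x_s)\geq2^{k-1}B_k .\]
Since $B_k\leq2^{-k}$, we get $2^kB_k^2\leq B_k\leq2^{1-k}\sum_{y\in Z_k}\varphi(y)$. Lemma \ref{main} now reads
\[ \Theta_x(2t)\leq-\frac{768}{\lambda}\,\Theta_x'(2t)+48\sum_k2^{-k}\sum_{y\in Z_k}p_t^D(x,y) .\]
Sum over $x\in D$, using $\sum_xp_t^D(x,y)\leq1$ and \eqref{cover}. The trace $\Theta=\sum_x\Theta_x$ then satisfies the hypothesis of Lemma \ref{nash} with $t_0=1$. Hence the eigenvalues $\lambda_0^D\leq\lambda_1^D\leq\cdots$ of $\Delta_D$ satisfy
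\[ (j+1)e^{-\lambda_j^Dt}\leq\Theta(t)\leq Ct^{-\nu}\qquad\textrm{for }0<t\leq1 .\]
By Theorem \ref{cheeger}, $\lambda_j^D\geq c_1$ for some $c_1=c_1(c_0)\in(0,1]$. Taking $t=c_1/\lambda_j^D$ gives $j+1\leq C(\lambda_j^D)^\nu$. This proves 2), because $\lambda_j=\inf_D\lambda_j^D$.

For optimality, let $h(n)=n^{\beta-1}$. If $1\leq\beta<4/3$, take the antitree $G_h$. Here $\tau_k=2^{k\sigma}$, and every $k$ is regular. The support $D$ of $\varphi_k$ has at most $2^k$ vertices. By \eqref{tent},
\[ \sup_xp_t(x,x)\geq\frac{e^{-t\lambda_0^D}}{|D|}\geq2^{-k}\exp(-Ct\,2^{-k\sigma}) .\]
Choosing $2^{k\sigma}$ comparable to $t$ gives $\sup_xp_t(x,x)\geq ct^{-1/\sigma}$ for large $t$.

If $\beta>4/3$, take the model tree with $b_r=\lceil2h(2v_r)\rceil+1$. As in the proof of Theorem \ref{vertex}, it satisfies $|\partial W|\geq|N(W)|\geq|W|^\beta$. Functions supported in the ball of radius $r$ satisfy $Q(\varphi)\leq2(b_r+1)\|\varphi\|^2$. Hence $\lambda_{v_r-1}\leq Cv_r^{\beta-1}$ for all $r$.
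\end{proof}

\chapter{Graphs without Short Cycles}

\section{The Critical Exponent}

Antitrees are full of short cycles, while trees have none. We finish by determining how the borderline moves between these two extremes. For $k\geq1$, let $\mathrm{ex}_k(n)$ be the largest number of edges in a graph with $n$ vertices and girth greater than $2k$. Put
\[ \alpha_k=\limsup_{n\to\infty}\frac{\log\mathrm{ex}_k(n)}{\log n}-1,\qquad\beta_k=\frac{2(1+\alpha_k)}{2+\alpha_k} .\]
It is known that $0<\alpha_k\leq1/k$, with equality on the right for $k=1,2,3,5$. The girth conjecture of Erd\H{o}s predicts equality for all $k$. See \cite{FS} for these facts.

\begin{theorem}\label{girth}
Consider the graphs of girth greater than $2k$ which satisfy $|\partial W|\geq c|W|^\beta$ for some $c>0$ and all finite, nonempty $W$.
\begin{enumerate}
\item[\textup{1)}] If $\beta>\beta_k$, then each of them is stochastically incomplete and has empty essential spectrum.
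\item[\textup{2)}] If $1\leq\beta<\beta_k$, then one of them is stochastically complete and has nonempty essential spectrum.
\end{enumerate}
\end{theorem}

In particular, the critical exponent is $(2k+2)/(2k+1)$ if and only if $\alpha_k=1/k$. For $k\geq2$ we do not decide the case $\beta=\beta_k$.

The example in 2) is assembled from finite pieces which have large boundaries but are slow to cross. For a finite graph $P$, let $\Delta^P$ denote its own Laplacian.

\begin{lemma}\label{piece}
Let $1\leq\beta<\beta_k$ and $K>0$. There are a finite, connected graph $P$ of girth greater than $2k$, a function $w:P\to\{0,1,2,\dots\}$ and a flow $\theta$ on $P$ with $|\theta|\leq1$ such that
\begin{enumerate}
\item[\textup{i)}] $\dv\theta+w\geq K|P|^{\beta-1}$ on $P$,
\item[\textup{ii)}] the smallest eigenvalue of $\Delta^P+w$ is at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0<\alpha<\alpha_k$ with $\beta-1<\alpha/(2+\alpha)$. For arbitrarily large $n$ there is a graph of girth greater than $2k$ with $n$ vertices and at least $n^{1+\alpha}$ edges. Let $Y$ be a subgraph whose average valence $d$ is maximal. Then $d\geq n^\alpha$, so $|Y|\leq d^{1/\alpha}$. Every valence in $Y$ is at least $d/2$, since deleting a vertex of smaller valence would raise the average.

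Orient $Y$ so that the numbers $d^+(y)$ and $d^-(y)$ of outgoing and incoming edges differ by at most one. To do so, join a new vertex to all vertices of odd valence and follow Euler circuits.

Put $L=\lceil\sqrt d\,\rceil$. On $Y\times\{1,\dots,L\}$, join $(y,i)$ to $(y',i+1)$ whenever $y\to y'$ in $Y$, and send the flow $i/L$ along this edge. The projection to $Y$ is injective on the neighbors of each vertex, so the new graph has girth greater than $2k$. Let $w(y,L)=d^+(y)$, and let $w=0$ elsewhere. At $(y,i)$,
\[ \dv\theta+w=\frac{i\,d^+(y)-(i-1)d^-(y)}{L}\geq\frac{d^+(y)}{L}-1\geq\frac{\sqrt d}{8}-2 .\]
The new graph has at most $2d^{1/\alpha+1/2}$ vertices, and $(\beta-1)(1/\alpha+1/2)<1/2$. So for large $n$, i) holds on each of its components.

For the function $L+1-i$, the quadratic form of the Laplacian plus $w$ equals $Ld|Y|/2$. Its squared norm is at least $|Y|L^3/3$. The quotient is at most $3d/(2L^2)<2$. Hence some component $P$ satisfies ii).
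\end{proof}

\begin{proof}[Proof of Theorem \ref{girth}]
\textbf{1)} The graph satisfies $(D_\alpha)$ for $\alpha=1$ and for every $\alpha\in(\alpha_k,1]$. We can thus choose $\alpha>0$ so that $(D_\alpha)$ holds and $\beta>2/\gamma$. Theorems \ref{edge} and \ref{ess} apply.

\textbf{2)} We build $G$ in generations $S_0,S_1,\dots$. Generation $r$ consists of $N_r$ copies of a piece $P_r$ from Lemma \ref{piece}, with function $w_r$, and $N_0=1$. Let $\psi_r$ be the positive first eigenfunction of $\Delta^{P_r}+w_r$, normalized to have maximum $1$. Choose a vertex where $\psi_r=1$ and call it the \emph{entrance} of $P_r$.

To each vertex $x$ of generation $r$ attach $w_r(x)$ new copies of $P_{r+1}$, each by a single edge from $x$ to its entrance. Summing i) over $P_r$ shows that $w_r\not\equiv0$, so $G$ is infinite. The new edges lie on no cycle, so $G$ has girth greater than $2k$.

Let $v_r=v_{r-1}+N_r|P_r|$, with $v_{-1}=0$. When choosing $P_r$, take
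\[ K=1+2\big(2(v_{r-1}+N_r)\big)^{\beta-1} .\]
Extend the flows on the pieces by sending one unit along each new edge, towards the later generation. On $S_r$ the divergence is at least $K|P_r|^{\beta-1}-1\geq2(2v_r)^{\beta-1}$. By Lemma \ref{flow}, $|\partial W|\geq|W|^\beta$ for all finite, nonempty $W$.

Place $\psi_r$ on one copy of $P_r$ and extend it by zero. The edge at the entrance contributes at most $1$ to the energy, so
\[ Q(\psi_r)\leq2\|\psi_r\|^2+1\leq3\|\psi_r\|^2 .\]
Using even $r$ only, we see that the essential spectrum meets $[0,3]$.

It remains to prove completeness. Let $u>0$ satisfy $\Delta u=-u$. Consider a copy $P$ of $P_r$ with entrance $z$. If $r\geq1$, assume that $u(x)\leq u(z)$, where $x$ is the neighbor of $z$ in the previous generation. Let $M$ be the largest value of $u$ at the entrances of the pieces of generation $r+1$ attached to $P$. On $P$ we then have
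\[ (\Delta^P+w_r+1)u\leq Mw_r\leq(\Delta^P+w_r+1)\big(M(1-\psi_r/3)\big). \]
The second inequality follows from ii) and $\psi_r\leq1$. The maximum principle on the finite graph $P$ gives $u\leq M(1-\psi_r/3)$. In particular, $u\leq M$ on $P$ and $u(z)\leq2M/3$.

The attached piece whose entrance realizes $M$ therefore satisfies our assumption again. Starting from generation $0$, we obtain entrances $z_r$ with $u(z_r)\geq(3/2)^ru(z_0)$. So $u$ is unbounded, and $G$ is stochastically complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKW} F. Bauer, M. Keller and R. K. Wojciechowski, \emph{Cheeger inequalities for unbounded graph Laplacians}, J. Eur. Math. Soc. 17 (2015), 259--271.

\bibitem{BK} I. Benjamini and G. Kozma, \emph{A resistance bound via an isoperimetric inequality}, Combinatorica 25 (2005), 645--650.

\bibitem{BGK} M. Bonnefont, S. Gol\'enia and M. Keller, \emph{Eigenvalue asymptotics for Schr\"odinger operators on sparse graphs}, Ann. Inst. Fourier 65 (2015), 1969--1998.

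\bibitem{CP} D. Chen and Y. Peres, \emph{Anchored expansion, percolation and speed}, with an appendix by G. Pete, Ann. Probab. 32 (2004), 2978--2995.

\bibitem{Do} J. Dodziuk, \emph{Difference equations, isoperimetric inequality and transience of certain random walks}, Trans. Amer. Math. Soc. 284 (1984), 787--794.

\bibitem{DK} J. Dodziuk and W. S. Kendall, \emph{Combinatorial Laplacians and isoperimetric inequality}, Pitman Res. Notes Math. Ser. 150 (1986), 68--74.

\bibitem{DM} J. Dodziuk and V. Mathai, \emph{Kato's inequality and asymptotic spectral properties for discrete magnetic Laplacians}, Contemp. Math. 398 (2006), 69--81.

\bibitem{Fo} M. Folz, \emph{Volume growth and stochastic completeness of graphs}, Trans. Amer. Math. Soc. 366 (2014), 2089--2119.

\bibitem{FS} Z. F\"uredi and M. Simonovits, \emph{The history of degenerate (bipartite) extremal graph problems}, in: Erd\H{o}s Centennial, Springer, 2013, 169--264.

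\bibitem{Gri} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999), 135--249.

\bibitem{GHM} A. Grigor'yan, X. Huang and J. Masamune, \emph{On stochastic completeness of jump processes}, Math. Z. 271 (2012), 1211--1239.

\bibitem{GHHS} Q. Gu, L. Hao, X. Huang and Y. Sun, \emph{Flow decomposition and stochastic completeness of weighted graphs}, arXiv:2609.26138.

\bibitem{Hu} X. Huang, \emph{Stochastic incompleteness for graphs and weak Omori--Yau maximum principle}, J. Math. Anal. Appl. 379 (2011), 764--782.

\bibitem{HKS} X. Huang, M. Keller and M. Schmidt, \emph{On the uniqueness class, stochastic completeness and volume growth for graphs}, Trans. Amer. Math. Soc. 373 (2020), 8861--8884.

\bibitem{KLM} R. Kannan, L. Lov\'asz and R. Montenegro, \emph{Blocking conductance and mixing in random walks}, Combin. Probab. Comput. 15 (2006), 541--570.

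\bibitem{KaL} D. R. Karger and M. S. Levine, \emph{Finding maximum flows in undirected graphs seems easier than bipartite matching}, Proc. 30th ACM Symposium on Theory of Computing (1998), 69--78.

\bibitem{Ke} M. Keller, \emph{The essential spectrum of the Laplacian on rapidly branching tessellations}, Math. Ann. 346 (2010), 51--66.

\bibitem{KLW} M. Keller, D. Lenz and R. K. Wojciechowski, \emph{Volume growth, spectrum and stochastic completeness of infinite graphs}, Math. Z. 274 (2013), 905--932.

\bibitem{KLL} T. C. Kwok, L. C. Lau and Y. T. Lee, \emph{Improved Cheeger's inequality and analysis of local graph partitioning using vertex expansion and expansion profile}, SIAM J. Comput. 46 (2017), 890--910.

\bibitem{LMS} R. Lyons, B. Morris and O. Schramm, \emph{Ends in uniform spanning forests}, Electron. J. Probab. 13 (2008), 1702--1725.

\bibitem{Ly} T. Lyons, \emph{Instability of the conservative property under quasi-isometries}, J. Differential Geom. 34 (1991), 483--489.

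\bibitem{Ma} V. Maz'ya, \emph{Sobolev Spaces}, Springer, 1985.

\bibitem{MP} B. Morris and Y. Peres, \emph{Evolving sets, mixing and heat kernel bounds}, Probab. Theory Related Fields 133 (2005), 245--266.

\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{Th} C. Thomassen, \emph{Isoperimetric inequalities and transient random walks on graphs}, Ann. Probab. 20 (1992), 1592--1600.

\bibitem{W08} R. K. Wojciechowski, \emph{Stochastic Completeness of Graphs}, Ph.D. thesis, City University of New York, arXiv:0712.1570.

\bibitem{W11} R. K. Wojciechowski, \emph{Stochastically incomplete manifolds and graphs}, Progr. Probab. 64 (2011), 163--179.

\bibitem{W20} R. K. Wojciechowski, \emph{Stochastic completeness of graphs: bounded Laplacians, intrinsic metrics, volume growth and curvature}, arXiv:2010.02009.

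\end{thebibliography}

\end{document}
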